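\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\calclayout

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Arbitrary dynamics in fewnomial reaction networks]{Arbitrary Dynamics and Multistability in Fewnomial Chemical Reaction Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}\noindent
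A fully open mass-action network with one irreversible non-flow reaction has at most three positive steady states, whatever the number of species. We prove that these networks nevertheless have arbitrary dynamics: every smooth flow on a closed manifold, multiplied by a rotation of a circle, is approximated on an attracting invariant manifold of such a network. The same holds for networks whose only nonlinear reaction is $X+Y\to 0$. In particular, one bimolecular reaction suffices for chaos and for any number of stable oscillations. We determine exactly which reactant complexes have this property. We also find the order of growth of the number of stable steady states. For every fixed $r\geq2$, its maximum over fully open networks with $n$ species and $r$ non-flow reactions is of order $n^r$, which is the order of the fewnomial bound.
\end{abstract}
\maketitle

\section{Introduction}

A cell can store information in the choice among several stable regimes of a reaction network. These regimes may be steady states, as in a bistable switch, or sustained oscillations. A central aim of reaction network theory is to read off from the reactions how many regimes there can be, and of what kind. Since first-order reactions give linear differential equations, all of this behavior originates in the nonlinear reactions. It is then natural to ask how much a fixed number of nonlinear reactions can do.

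We study this question under mass-action kinetics, mainly for \emph{fully open} networks, in which every species has an inflow and an outflow. With $n$ species and $r$ further, or \emph{non-flow}, reactions the concentrations satisfy
\begin{equation}\label{eq:ode}
\dot x_i=\kappa_i-c_ix_i+\sum_{j=1}^r\Gamma_{ij}\,\ell_j\,x^{a_j},\qquad i=1,\dots,n.
\end{equation}
The right-hand side has at most $n+r+1$ monomials, so for fixed $r$ it is a \emph{fewnomial} system.

Networks with $r=1$ serve as building blocks, because their non-degenerate steady states lift to larger networks \cite{JS}. Joshi \cite{Jos} decided which of them are multistationary. Feliu and Helmer \cite{FH} proved, by Gale duality, that they have at most three positive steady states, and decided which of them are bistable. The bound does not depend on $n$. For general $r$, the theorem of Bihan and Sottile \cite{BS} gives $O(n^r)$ non-degenerate positive steady states; see \cite{WW} for a better constant and \cite{BaF} for other bounds. The order $n^r$ is attained by general polynomial systems \cite{BRS,Bih,WW}. Those constructions do not impose the form \eqref{eq:ode} and do not address stability, and the case $r=1$ shows that the form matters.

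Less is known about attractors other than steady states. One bimolecular reaction can produce a stable oscillation \cite{WH}. Erban and Kang \cite{EK} obtained any number of stable limit cycles, and general polynomial systems can be emulated by reactions \cite{Ple}, but these constructions use more nonlinear reactions as the target becomes more complicated. Plesa and Sprott \cite{PS} searched for minimal chaotic networks with three species, and found numerical examples with two quadratic reactions.

In this work we show that \emph{one} nonlinear reaction produces arbitrary dynamics. Let $F$ be a smooth vector field on a closed manifold $M$. We construct rate constants for which a network has an attracting invariant manifold $M\times S^1$, on which
\[
\dot p=\delta\big(F(p)+\text{error}\big),\qquad \dot\theta=1+\delta\cdot\text{error},
\]
where $\delta>0$ and the errors are as small as desired in the $C^k$ norm. We say that the network \emph{realizes} $F$. Our results are the following.
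\begin{itemize}
\item A fully open network realizes $F$ as soon as one of its reactions has enough reactants that it consumes and enough reactants that it produces (Theorem~\ref{thm:open}). This includes the networks with $r=1$ studied in \cite{FH,Jos}.
\item The reaction $X+Y\to0$, together with reactions of order at most one, realizes every $F$. More generally, a single nonlinear monomial suffices if and only if it involves at least two species (Theorem~\ref{thm:bimol}).
\item For every $r\geq2$, system \eqref{eq:ode} can have $\lfloor n/(2r+7)\rfloor^r$ exponentially stable positive steady states (Theorem~\ref{thm:count}). Thus $r=1$ is the only case with a bound independent of $n$, and in all other cases the fewnomial bound has the right order.
\end{itemize}
The first two results give chaotic attractors and arbitrarily many stable periodic orbits, for open sets of rate constants. They give no explicit bound on the number of species needed. The third uses large stoichiometric coefficients.

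The main step concerns a linear system with one scalar nonlinear feedback. Such a system can square only one signal, whereas a general quadratic vector field needs many independent products. We place different variables at different frequencies of the same signal, so that one squaring computes all the products at once. The difficulty is that the resulting interactions are reciprocal: if two frequencies drive a third, then the third acts back on them. We remove this back-action by embedding the target in a damped Hamiltonian system. A clock generated by the same nonlinearity locks all the phases but one.

Several ingredients have precedents. Realizing vector fields on center manifolds is a method developed by Pol\'a\v{c}ik \cite{Pol} and others. Lowering degrees with fast variables is standard in chemical kinetics \cite{Ple}. Quadratic circuits and Hamiltonian lifts were used by Tao \cite{Tao1,Tao2}, and sets of frequencies with prescribed resonances appear in \cite{CKSTT}. Sharing one nonlinear element among many signals is familiar from reservoir computing \cite{App}, and systems with one nonlinearity and many oscillatory modes were explored in \cite{HPRO}.

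\begin{example}\label{ex:main}
Consider the fully open network with the single non-flow reaction
\[
X_1+\cdots+X_{2N}\longrightarrow 2X_1+\cdots+2X_N .
\]
The reaction does not change $x_i+x_{N+i}$, so all solutions are bounded. There are at most three positive steady states by \cite{FH}. Divide the species into groups, and give all species in group $j$ the outflow constant $c_j$. Each group then behaves as one linear filter $y_j$ of the reaction rate. For large groups and suitable inflows, the dynamics approach
\[
\dot y_j=-c_jy_j+e^{u}-1,\qquad u=\sum\nolimits_j h_jy_j ,
\]
where $h_j$ is any positive number for a group that is produced, and any negative number for a group that is consumed. We shall choose the $c_j$ and $h_j$ so that this system realizes $F$. It follows that the number of stable periodic orbits which the network admits tends to infinity with $N$.
\end{example}

In \S\ref{sec:background} we fix notation and recall what we need about invariant manifolds. In \S\ref{sec:scalar} we prove the realization theorem for systems with one scalar nonlinearity, and in \S\ref{sec:one} we apply it to reaction networks. Section~\ref{sec:several}, which is independent of \S\ref{sec:scalar} and \S\ref{sec:one}, treats the number and stability of steady states for $r\geq2$.

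\section{Background}\label{sec:background}

\subsection{Reaction networks}
A reaction $\sum_ia_iX_i\to\sum_ib_iX_i$, with $a,b\in\ZZ^n_{\geq0}$ and rate constant $\ell>0$, contributes the term $(b-a)\,\ell x^a$ to $\dot x$, where $x^a=x_1^{a_1}\cdots x_n^{a_n}$. Its \emph{reactant complex} is $a$ and its \emph{order} is $\sum_ia_i$. It is \emph{nonlinear} if its order is at least two. We call $X_i$ a \emph{consumed reactant} if $a_i>b_i$, and a \emph{produced reactant} if $0<a_i<b_i$.

A fully open network contains the reactions $0\to X_i$ and $X_i\to0$, with rate constants $\kappa_i$ and $c_i$, for all $i$. If the remaining reactions are $a_j\to b_j$ for $j=1,\dots,r$, we obtain \eqref{eq:ode}, where $\Gamma$ is the matrix with columns $b_j-a_j$. A reversible reaction counts as two reactions. A matrix is \emph{Hurwitz} if all its eigenvalues have negative real part, and a steady state is \emph{exponentially stable} if its Jacobian matrix is Hurwitz.

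\subsection{Attracting invariant manifolds}
Fix an integer $k\geq1$. Let $\phi^t$ be the flow of $\dot x=f(x)$ and let $\Sigma$ be a compact invariant $C^k$ submanifold without boundary, possibly disconnected. Write $\mathcal N^t_x$ for the map that $D\phi^t(x)$ induces on the normal bundle of $\Sigma$. We call $\Sigma$ \emph{normally attracting} if, for some $t_0>0$,
\begin{equation}\label{eq:NA}
\|\mathcal N_x^{t_0}\|\cdot\max\big\{1,\|(D\phi^{t_0}|_{T_x\Sigma})^{-1}\|\big\}^k<1\qquad\text{for all }x\in\Sigma .
\end{equation}
Such a manifold attracts a neighborhood exponentially. The definition for a map is the same, with the map in place of $\phi^{t_0}$. We use the following standard facts.

\begin{proposition}[\cite{Fen1,Fen2,HPS}]\label{prop:NA}\leavevmode
\begin{enumerate}[(i)]
\item Let $\Sigma$ be normally attracting. Every map that is sufficiently $C^k$-close to $\phi^{t_0}$ near $\Sigma$ has a normally attracting manifold, which is its largest invariant set in a fixed neighborhood of $\Sigma$. This manifold tends to $\Sigma$ in $C^k$ as the map tends to $\phi^{t_0}$. The same holds for vector fields $C^k$-close to $f$.
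\item Let $\Sigma$ be normally attracting inside a locally invariant submanifold $W$, and suppose that $\|D\phi^t|_{T\Sigma}\|=O(e^{\rho|t|})$. If along $\Sigma$ the flow contracts the normal bundle of $W$ at an exponential rate larger than $k\rho$, then $\Sigma$ is normally attracting in the whole space.
\item Consider a smooth system $\dot y=f(y,z)$, $\mu\dot z=h(y,z)$. Suppose that $\dot y=f(y,Z(y))$ has a normally attracting manifold $\Sigma$, where $Z$ is smooth, $h(y,Z(y))=0$, and $D_zh(y,Z(y))$ is Hurwitz for $y$ near $\Sigma$. Then for small $\mu>0$ the full system has a normally attracting manifold, which tends in $C^k$ to the graph of $Z|_\Sigma$ as $\mu\to0$.
\end{enumerate}
\end{proposition}

Part (i) is contained in \cite[Theorem~4.1]{HPS}. Part (ii) follows from \eqref{eq:NA} with $t_0$ large, since $\mathcal N^t$ is block triangular. Part (iii) follows by applying (i) and (ii) to the slow manifold of \cite{Fen2}.

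\begin{definition}\label{def:realize}
Let $F$ be a smooth vector field on a closed manifold $M$, and let $\eps>0$. The system $\dot x=f(x)$ \emph{contains $F$ up to $\eps$} if it has a normally attracting manifold $\Sigma$, and there is a smooth map $\Pi$ from a neighborhood of $\Sigma$ to $M$, such that $\Pi|_\Sigma$ is a diffeomorphism and
\[
\|(\Pi|_\Sigma)_*f-F\|_{C^k}<\eps .
\]
The system \emph{realizes $F$ up to $\eps$}, with \emph{speed} $\delta\in(0,1]$, if it contains the vector field $\delta F+\partial_\theta$ on $M\times S^1$ up to $\delta\eps$. Here $S^1=\R/2\pi\ZZ$. For a reaction network we also require $\Sigma\subset\R^n_{>0}$.
\end{definition}

Since the inequality is strict, both properties are preserved by the three operations of Proposition~\ref{prop:NA}. In particular they hold on open sets of rate constants. Note also that the flow of $\partial_\theta$ is isometric. Hence for a realization with speed $\delta$ we may take
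\begin{equation}\label{eq:rho}
\rho=O(\delta)
\end{equation}
in Proposition~\ref{prop:NA}(ii), with a constant that depends only on $F$ and $\eps$.

\begin{proposition}\label{prop:consequences}
For every integer $L\geq1$ there exist $F$ and $\eps$ with the following property. Any system that realizes $F$ up to $\eps$ has at least $L$ exponentially stable periodic orbits, and in addition an attracting invariant manifold on which every orbit has a positive Lyapunov exponent.
\end{proposition}
\begin{proof}
Let $M$ be a $3$-manifold with two components. On the first, let $F(p)=-p$ in each of $L$ disjoint coordinate balls. On the second, let $F$ generate an Anosov flow. With $\theta$ as time, the motion on $\Sigma$ is $dp/d\theta=\delta(F(p)+O(\eps))$, where the error is measured in $C^1$ and is uniform in $\delta$.

For small $\eps$, the return map to $\theta=0$ is therefore a contraction of each ball into itself. This gives $L$ periodic orbits, which are exponentially stable in the whole space because $\Sigma$ is normally attracting. On the second component, the $\lfloor1/\delta\rfloor$-th iterate of the return map is $O(\eps)$-close in $C^1$ to the time-$t$ map of $F$, for some $t\in[\pi,2\pi]$. Hence it preserves and uniformly expands a field of unstable cones.
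\end{proof}

\section{Systems with one scalar nonlinearity}\label{sec:scalar}

Throughout this section $M$, $F$ and $\eps$ are fixed. We say that a system on $\CC^d$ \emph{carries} $F$ if it contains $F$ up to $\eps$, and there is a complex linear form $e$ such that $e\neq0$ and $|\arg e|<\pi/3$ on $\Sigma$. This extra condition will separate $\Sigma$ from its rotations by cube roots of unity. It too is preserved by the operations of Proposition~\ref{prop:NA}.

\subsection{Quadratic systems with reciprocal couplings}

\begin{lemma}\label{lem:quadratic}
There are a complex matrix $L$ and a homogeneous holomorphic quadratic map $Q\colon\CC^d\to\CC^d$ such that $\dot q=Lq+\overline{Q(q)}$ carries $F$.
\end{lemma}
\begin{proof}
Embed $M$ in some $\CC^m$ as a real submanifold, and extend $F$ to a tubular neighborhood with strong contraction towards $M$. Approximate the extension in $C^k$ by a polynomial vector field $P(y,\bar y)$. By Proposition~\ref{prop:NA}(i), we may assume that $\dot y=P(y,\bar y)$ contains $F$ up to $\eps$.

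Add a complex coordinate $e$. Let $\mathcal G$ be the smallest set of functions that contains $e,y_1,\dots,y_m$ and is closed under $(f,g)\mapsto\overline{fg}$. On $\{e=1\}$ we have $\overline{ef}=\bar f$. So the restrictions of the elements of $\mathcal G$ to $\{e=1\}$ are closed under conjugation and products, and they include all monomials in $y,\bar y$. Choose $\widetilde P$, with entries in the linear span of $\mathcal G$, that restricts to $P$. The functions $\bar e^2$ and $e^2\bar e=\overline{e\,\bar e^2}$ also lie in $\mathcal G$. Consider
\begin{equation}\label{eq:ey}
\dot y=\widetilde P,\qquad \dot e=K(\bar e^2-e^2\bar e).
\end{equation}
The second equation has the equilibrium $e=1$, with eigenvalues $-K$ and $-3K$. For large $K$, system \eqref{eq:ey} carries $F$ by Proposition~\ref{prop:NA}(ii).

Choose a finite list $f_1,f_2,\dots$ in $\mathcal G$ that starts with the coordinates and includes all the functions used in \eqref{eq:ey}, such that every later entry has the form $f_i=\overline{f_{i'}f_{i''}}$ with $i',i''<i$. Write $q_i$ for $f_i$ if $f_i$ is a coordinate. For each later entry, introduce a new variable $q_i$ with
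\[
\mu\dot q_i=-q_i+\overline{q_{i'}q_{i''}},
\]
and replace $f_i$ by $q_i$ in \eqref{eq:ey}. The resulting system has the required form. The Jacobian matrix of its fast part is block triangular with diagonal blocks $-I$, so Proposition~\ref{prop:NA}(iii) applies.
\end{proof}

In the next class of systems every coupling acts in both directions. The variables are $w_\nu\in\CC$. Some of the indices $\nu$ form disjoint pairs $(\alpha_j,\beta_j)$, and
\begin{equation}\label{eq:W}
\dot w_\nu=\lambda_\nu w_\nu+g_\nu\big((Tw)_\nu+N_\nu(w)\big).
\end{equation}
Here $\lambda_\nu\in\CC$, $g_\nu\in\CC\setminus\{0\}$, the matrix $T$ is Hermitian with zero diagonal, and
\[
N_{\alpha_j}=2\bar w_{\alpha_j}\bar w_{\beta_j},\qquad N_{\beta_j}=\bar w_{\alpha_j}^2,\qquad N_\nu=0\ \text{ for unpaired }\nu .
\]

\begin{lemma}\label{lem:reciprocal}
Some system of the form \eqref{eq:W} carries $F$.
\end{lemma}
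\begin{proof}
Take $L$ and $Q$ from Lemma~\ref{lem:quadratic}. For $K>0$ and $p\in\CC^d$ let
\[
V(q,p)=2\re\big(\bar p^{\,\mathsf T}(L+K)q+p^{\mathsf T}Q(q)\big),
\]
and consider the damped Hamiltonian system
\begin{align*}
\dot q&=-Kq+\partial V/\partial\bar p=Lq+\overline{Q(q)},\\
\dot p&=-Kp-\partial V/\partial\bar q=-2Kp-L^*p-\overline{DQ(q)^{\mathsf T}p}.
\end{align*}
The subspace $p=0$ is invariant, and the dynamics on it do not depend on $K$. For large $K$ the system carries $F$, by Proposition~\ref{prop:NA}(ii).

A unitary change of coordinates $(q,p)\mapsto z$ transforms $\left[\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right]$ into a diagonal matrix $J$ with entries $\pm\ii$. Every complex cubic form is a sum of cubes of linear forms. Hence $V=z^*T_0z+2\re\sum_j(l_j^{\mathsf T}z)^3$ for a Hermitian matrix $T_0$ and some vectors $l_j$, and the system becomes
\begin{equation}\label{eq:z}
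\dot z=-Kz+J\Big(T_0z+3\sum\nolimits_j\bar l_j\,\overline{(l_j^{\mathsf T}z)^2}\Big).
\end{equation}

Now introduce variables $\xi_j,\eta_j\in\CC$ and parameters $\sigma,\mu>0$, and consider
\begin{equation}\label{eq:zxi}
\begin{aligned}
\dot z&=-Kz+\sigma^{-1}J\Big(\sigma T_0z+\sum\nolimits_j\bar l_j\,(\xi_j+\eta_j-2l_j^{\mathsf T}z)\Big),\\
\mu\dot\xi_j&=-\xi_j+l_j^{\mathsf T}z+2\sigma\bar\xi_j\bar\eta_j,\qquad
\mu\dot\eta_j=-\eta_j+l_j^{\mathsf T}z+\sigma\bar\xi_j^{\,2}.
\end{aligned}
\end{equation}
For bounded $z$ and small $\sigma$, the fast equations have an exponentially stable equilibrium that depends smoothly on $(z,\sigma)$. It satisfies
\[
\xi_j+\eta_j-2l_j^{\mathsf T}z=3\sigma\,\overline{(l_j^{\mathsf T}z)^2}+O(\sigma^2).
\]
So the reduced equation for $z$ tends to \eqref{eq:z} in $C^k$ as $\sigma\to0$. By Proposition~\ref{prop:NA}(i) and (iii), system \eqref{eq:zxi} carries $F$ if first $\sigma$ and then $\mu$ is chosen small.

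In the variables $w=\sigma(z,\xi,\eta)$, system \eqref{eq:zxi} has the form \eqref{eq:W}, with $g_\nu=\pm\ii/\sigma$ for the coordinates of $z$ and $g_\nu=1/\mu$ for the others. The matrix $T$ is Hermitian: its $(z,z)$ block is $\sigma T_0-2\sum_j\bar l_jl_j^{\mathsf T}$, its $(z,\xi_j)$ and $(z,\eta_j)$ blocks are $\bar l_j$, and the opposite blocks are $l_j^{\mathsf T}$. Its diagonal can be absorbed in the $\lambda_\nu$.
\end{proof}

\subsection{Resonant systems}
Let $\Omega=-\Omega$ be a finite set of non-zero integers, which we call frequencies. All vectors indexed by $\Omega$ are assumed to satisfy $\zeta_{-\omega}=\bar\zeta_\omega$. A \emph{resonant system} is a system
\begin{equation}\label{eq:res}
\dot\zeta_\omega=\lambda_\omega\zeta_\omega+g_\omega S_\omega(\zeta),\qquad
S_\omega(\zeta)=\sum_{\omega'+\omega''=\omega}\zeta_{\omega'}\zeta_{\omega''},\qquad\omega\in\Omega,
\end{equation}
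with all $g_\omega\neq0$. The sum runs over ordered pairs in $\Omega$. Thus $S_\omega$ is the Fourier coefficient at $\omega$ of the square of the real signal $\sum\zeta_\omega e^{\ii\omega t}$. System \eqref{eq:res} commutes with the rotations $(R_\theta\zeta)_\omega=e^{\ii\omega\theta}\zeta_\omega$.

We first construct the clock. For $m_0\geq2$ let
\[
\Omega_1=\{3m\mid 1\leq m\leq m_0,\ 4\nmid m\}.
\]
Every number $3m$ with $2\leq m\leq m_0$ is a sum of two elements of $\Omega_1$. Indeed, we can use $m=1+(m-1)$, or $m=2+(m-2)$ if $4$ divides $m-1$.

\begin{lemma}\label{lem:clock}
There is a resonant system on $\pm\Omega_1$ with an equilibrium $\zeta^*$ whose coordinates are all positive, and at which $0$ is a simple eigenvalue and all other eigenvalues have negative real part.
\end{lemma}
\begin{proof}
We add the frequencies in increasing order, keeping all coefficients real. For the first two, take
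\[
\dot\zeta_3=\zeta_3-\zeta_6\bar\zeta_3,\qquad\dot\zeta_6=3(\zeta_3^2-\zeta_6).
\]
At the equilibrium $(1,1)$, the Jacobian acts on real parts by $\left[\begin{smallmatrix}0&-1\\6&-3\end{smallmatrix}\right]$, which is Hurwitz. It acts on imaginary parts by $\left[\begin{smallmatrix}2&-1\\6&-3\end{smallmatrix}\right]$, which has eigenvalues $0$ and $-1$.

Add the next frequency $\omega$ with the equation $\dot\zeta_\omega=-\zeta_\omega+\sigma S_\omega(\zeta)$. For $\sigma=0$, the point $(\zeta^*,0)$ is an equilibrium of the enlarged system, and its Jacobian is block triangular with the old Jacobian and $-I$ on the diagonal. The kernel is tangent to the rotation orbit, so it is purely imaginary. Hence the Jacobian is invertible on the invariant subspace of real vectors, and a real equilibrium persists for small $\sigma>0$. Its new coordinate is $\sigma S_\omega(\zeta^*)+O(\sigma^2)$. This is positive, because $\omega$ is a sum of two earlier frequencies. The eigenvalue $0$ persists by rotational symmetry, and the others remain in the left half-plane.
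\end{proof}

\begin{proposition}\label{prop:resonant}
Some resonant system contains the vector field $(F,0)$ on $M\times S^1$ up to $\eps$, with a map $\Pi$ that satisfies
\begin{equation}\label{eq:equivariant}
\Pi(R_\theta\zeta)=\Pi(\zeta)+(0,\theta).
\end{equation}
\end{proposition}
\begin{proof}
Let \eqref{eq:W} be the system of Lemma~\ref{lem:reciprocal}, with manifold $\Sigma_0$, map $\Pi_0$ and linear form $e$.

\emph{Frequencies.} To the indices $\nu$ other than the $\beta_j$, assign distinct numbers $\omega_\nu$ of the form $4\cdot13^i$. Put $\omega_{\beta_j}=-2\omega_{\alpha_j}$. Then all $\omega_\nu$ are congruent to $4$ modulo $12$, and:
\begin{enumerate}[(a)]
\item the differences $\omega_\nu-\omega_{\nu'}$, for $\nu\neq\nu'$, are non-zero and pairwise distinct;
\item $\omega_\nu+\omega_{\nu'}+\omega_{\nu''}=0$ only if $(\nu,\nu',\nu'')$ is a permutation of some $(\alpha_j,\alpha_j,\beta_j)$.
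\end{enumerate}
To see this, note that a relation $\sum n_i13^i=0$ with integers $|n_i|\leq12$ is trivial. We may therefore check (a) and (b) with independent vectors $e_i$ in place of $4\cdot13^i$. For vectors of the form $e_i$ and $-2e_i$, a sum of two determines its summands, and the only vanishing sums of three are $e_i+e_i-2e_i$.

Let $\Omega_3=\{\omega_\nu\}$. Let $\Omega_2$ be the set of positive differences $\omega=\omega_\nu-\omega_{\nu'}$ with $T_{\nu\nu'}\neq0$, and for such $\omega$ put $t_\omega=T_{\nu\nu'}/2$. This is well defined by (a). Choose $m_0\geq2$ such that $3m_0$ exceeds all elements of $\Omega_2$, and let $\Omega=\pm(\Omega_1\cup\Omega_2\cup\Omega_3)$. Modulo $12$, the elements of $\pm\Omega_1$ are $3$, $6$ or $9$, those of $\pm\Omega_2$ are $0$, those of $\Omega_3$ are $4$, and those of $-\Omega_3$ are $8$.

\emph{Coefficients.} Write $\zeta'$ for the part of $\zeta$ indexed by $\pm\Omega_1$. For a parameter $\sigma>0$, put $\zeta_\omega=\sigma d_\omega$ for $\omega\in\pm\Omega_2$, and $\zeta_{\omega_\nu}=\sigma w_\nu$. Set $d_\omega=0$ for $\omega\notin\pm\Omega_2$. The only pairs of our residues with sum $4$ are $\{0,4\}$ and $\{8,8\}$. By (b), it follows that
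\[
S_{\omega_\nu}(\zeta)=\sigma^2\Big(2\sum\nolimits_{\nu'}d_{\omega_\nu-\omega_{\nu'}}w_{\nu'}+N_\nu(w)\Big).
\]
For $\omega\in\Omega_1\cup\Omega_2$ we have $S_\omega(\zeta)=S_\omega(\zeta')+O(\sigma)$. Moreover $S_\omega(\zeta^*)>0$ for $\omega\in\Omega_2$, where $\zeta^*$ is the equilibrium of Lemma~\ref{lem:clock}.

Let $G_1$ be the vector field of that lemma, and let $K>0$. On $\Omega_1$ use the coefficients of $KG_1$. On $\Omega_2$ take $\lambda_\omega=-K$ and $g_\omega=\sigma Kt_\omega/S_\omega(\zeta^*)$. At $\omega_\nu$ take the coefficients $\lambda_\nu$ and $g_\nu/\sigma$. The resonant system then reads
\begin{equation}\label{eq:skew}
\begin{aligned}
\dot\zeta'&=KG_1(\zeta')+O(\sigma),\\
\dot d_\omega&=K\big(-d_\omega+t_\omega S_\omega(\zeta')/S_\omega(\zeta^*)\big)+O(\sigma),\\
\dot w_\nu&=\lambda_\nu w_\nu+g_\nu\Big(2\sum\nolimits_{\nu'}d_{\omega_\nu-\omega_{\nu'}}w_{\nu'}+N_\nu(w)\Big).
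\end{aligned}
\end{equation}
It depends polynomially on $\sigma$. By Proposition~\ref{prop:NA}(i), it suffices to prove the claim for \eqref{eq:skew} with $\sigma=0$ and some $K$.

\emph{The invariant manifold.} For $\sigma=0$ the first two equations do not involve $w$. They have the circle of equilibria $\{R_\theta(\zeta^*,t)\}$, which attracts at a rate proportional to $K$. Let $W$ be the product of this circle with the space of all $w$. Over the point $(\zeta^*,t)$ the third equation is exactly \eqref{eq:W}, since $T$ is Hermitian. Define
\[
\Sigma=\{R_\theta(\zeta^*,t,w)\mid w\in\Sigma_0,\ \theta\in S^1\}\subset W .
\]
The rotation $R_{2\pi/3}$ fixes $(\zeta',d)$ and multiplies $w$ by $e^{2\pi\ii/3}$. Hence for $\zeta$ near $\Sigma$ there is exactly one $\theta\in S^1$ such that the point $R_{-\theta}\zeta$ has $\zeta_3>0$ and $|\arg e(w)|<\pi/3$, and this $\theta$ depends smoothly on $\zeta$. Put $\Pi(\zeta)=(\Pi_0(w),\theta)$, where $w$ is the last component of $R_{-\theta}\zeta$.

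Then \eqref{eq:equivariant} holds, $\Pi|_\Sigma$ is a diffeomorphism onto $M\times S^1$, and the induced vector field is within $\eps$ of $(F,0)$. Near $\Sigma$, the flow in $W$ is the product of \eqref{eq:W} with the trivial flow on $S^1$. So $\Sigma$ is normally attracting in $W$, with rates that do not depend on $K$. For large $K$, Proposition~\ref{prop:NA}(ii) completes the proof.
\end{proof}

\subsection{Removing the non-resonant terms}
From now on $\Omega$, $\lambda$ and $g$ denote the data of the resonant system in Proposition~\ref{prop:resonant}. By Proposition~\ref{prop:NA}(i), there is a neighborhood $\mathcal U$ of $g$ such that the proposition remains true, with the same $\Pi$, when $g$ is replaced by any element of $\mathcal U$.

We call a real rational function $E$ \emph{admissible} if all its zeros and poles lie in the open left half-plane, and the vector $\hat g$ with entries
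\begin{equation}\label{eq:ghat}
\hat g_\omega=\Big(E(\ii\omega)\prod_{\omega'\in\Omega\setminus\{\omega\}}\ii(\omega-\omega')\Big)^{-1}
\end{equation}
has a non-zero real multiple in $\mathcal U$.

\begin{theorem}\label{thm:scalar}
Let $\varphi$ be a smooth function with $\varphi(0)=0$, $\varphi'(0)=1$ and $\varphi''(0)\neq0$. Let $A$ be a real Hurwitz matrix, $B$ a real column vector, and $C_\delta$ a real row vector that depends smoothly on $\delta$ near $0$. Suppose that $H_\delta(s)=C_\delta(s-A)^{-1}B$ satisfies
\begin{equation}\label{eq:H}
1-H_\delta(s)=E(s)\prod_{\omega\in\Omega}(s-\ii\omega-\delta\lambda_\omega)
\end{equation}
with $E$ admissible. Then for all small $\delta>0$ the system
\begin{equation}\label{eq:lure}
\dot y=Ay+B\varphi(C_\delta y)
\end{equation}
realizes $F$ up to $\eps$ with speed $\delta$, on a manifold within distance $O(\delta)$ of the origin.
\end{theorem}
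\begin{proof}
The linearization $A+BC_\delta$ has characteristic polynomial $\det(s-A)(1-H_\delta(s))$. So it has the simple eigenvalues $\ii\omega+\delta\lambda_\omega$, and its other eigenvalues lie in the left half-plane and do not depend on $\delta$. We also have
\[
C_\delta(s-A-BC_\delta)^{-1}B=\frac1{1-H_\delta(s)}-1 .
\]
The residue of this function at $\ii\omega+\delta\lambda_\omega$ is $\hat g_\omega+O(\delta)\neq0$. Let $\xi_\omega$ be the value of $C_\delta$ on the spectral component of $y$ that belongs to this eigenvalue, and let $y_s$ be the stable component of $y$. Since the residues are non-zero, $(\xi,y_s)$ are linear coordinates. In them,
\[
\dot\xi_\omega=(\ii\omega+\delta\lambda_\omega)\xi_\omega+(\hat g_\omega+O(\delta))\,(\varphi(u)-u),\qquad u=\sum\nolimits_\omega\xi_\omega+C_\delta y_s .
\]
The center manifold theorem with $\delta$ as a parameter \cite{Carr} gives a locally invariant graph $y_s=h(\xi,\delta)=O(|\xi|^2)$ of class $C^{k+3}$. It attracts at a rate that is bounded below independently of $\delta$.

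Choose a real $\tau\neq0$ with $\tilde g=\tau\hat g\in\mathcal U$, and put $\xi=2\delta\tau\zeta/\varphi''(0)$. On the center manifold we obtain
\[
\dot\zeta_\omega=\ii\omega\zeta_\omega+\delta\Big(\lambda_\omega\zeta_\omega+\tilde g_\omega\Big(\sum\nolimits_{\omega'}\zeta_{\omega'}\Big)^2\Big)+O(\delta^2).
\]
Here and below, errors are measured in $C^{k+1}$ on bounded sets. The substitution
\[
\zeta_\omega\mapsto\zeta_\omega+\delta\,\tilde g_\omega\sum_{\omega'+\omega''\neq\omega}\frac{\zeta_{\omega'}\zeta_{\omega''}}{\ii(\omega'+\omega''-\omega)}
\]
removes the non-resonant products. It leaves
\begin{equation}\label{eq:normalform}
\dot\zeta_\omega=\ii\omega\zeta_\omega+\delta G_\omega(\zeta)+O(\delta^2),
\end{equation}
where $G$ is the resonant vector field with coefficients $\lambda$ and $\tilde g$. Let $\Sigma$ be the normally attracting manifold of $G$, and let $t_0$ be as in \eqref{eq:NA}.

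Since $G$ commutes with rotations, the function $R_{-t}\zeta(t)$ follows the vector field $\delta G+O(\delta^2)$, uniformly in $t$. Put $t_\delta=2\pi\lfloor t_0/(2\pi\delta)\rfloor$, so that $R_{t_\delta}$ is the identity. By Gronwall's inequality, the time-$t_\delta$ map of \eqref{eq:normalform} tends in $C^k$, near $\Sigma$, to the time-$t_0$ map of $G$. By Proposition~\ref{prop:NA}(i), it has a normally attracting manifold $\Sigma_\delta$ that tends to $\Sigma$ in $C^k$. This manifold is invariant under the flow of \eqref{eq:normalform}. Indeed, its image after a short positive or negative time is again invariant under the time-$t_\delta$ map and lies near $\Sigma$, so it is contained in $\Sigma_\delta$.

By \eqref{eq:equivariant}, the map $\Pi$ sends the vector field $(\ii\omega\zeta_\omega)_\omega$ exactly to $\partial_\theta$. Therefore $\Pi|_{\Sigma_\delta}$ sends \eqref{eq:normalform} to
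\[
\partial_\theta+\delta\big((\Pi|_\Sigma)_*G+o(1)\big),
\]
with the error in $C^k$. For small $\delta$ this is within $\delta\eps$ of $\partial_\theta+\delta F$. Finally, $\Sigma_\delta$ is normally attracting in the whole space by \eqref{eq:rho} and Proposition~\ref{prop:NA}(ii).
\end{proof}

\section{Networks with one nonlinear reaction}\label{sec:one}

To apply Theorem~\ref{thm:scalar}, we must build its linear part from reactions. Flow reactions only give transfer functions with real poles, and first-order reactions only give non-negative couplings. We show that neither restriction matters.

\subsection{One non-flow reaction}

\begin{lemma}\label{lem:realpoles}
There is an admissible function of the form
\[
E(s)=\prod_{j=1}^{J-|\Omega|}(s+c_j')\Big/\prod_{j=1}^{J}(s+c_j),
\]
where all the numbers $c_j$ and $c_j'$ are positive and distinct.
\end{lemma}
\begin{proof}
Let $\Omega_+$ be the set of positive frequencies. Consider the finite products of functions $(s+c')/(s+c)$ with $c,c'>0$. Their vectors of values at the points $\ii\omega$, $\omega\in\Omega_+$, form a subgroup of $(\CC\setminus\{0\})^{\Omega_+}$.

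The vectors $(1/(\ii\omega+c))_{\omega\in\Omega_+}$, for $c>0$, span $\CC^{\Omega_+}$ over $\R$. Otherwise a non-trivial sum $\sum_\omega\big(z_\omega/(c+\ii\omega)+\bar z_\omega/(c-\ii\omega)\big)$ would vanish for all $c>0$, which is impossible because its poles are distinct. Choose $c_1,\dots,c_{|\Omega|}$ that give a basis. Then the map
\[
(c_j')_j\mapsto\Big(\prod\nolimits_j\frac{\ii\omega+c_j'}{\ii\omega+c_j}\Big)_{\omega\in\Omega_+}
\]
is a local diffeomorphism at $(c_j)_j$. So the subgroup is open, and by connectedness it is the whole group.

We can thus multiply $(s+1)^{-|\Omega|}$ by one of these products to obtain a function $E$ with $\hat g=g$ in \eqref{eq:ghat}. A small perturbation makes its zeros and poles distinct.
\end{proof}

\begin{theorem}\label{thm:open}
For every smooth vector field $F$ on a closed manifold and every $\eps>0$, there is an integer $N$ with the following property. If a fully open network has a reaction with at least $N$ consumed reactants and at least $N$ produced reactants, then it realizes $F$ up to $\eps$ for a non-empty open set of rate constants.

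In particular, networks with a single irreversible non-flow reaction admit chaotic attractors and arbitrarily many stable periodic orbits.
\end{theorem}
\begin{proof}
Take $E$ from Lemma~\ref{lem:realpoles} and define $H_\delta$ by \eqref{eq:H}. This function is real and vanishes at infinity, so
\[
H_\delta(s)=\sum_{j=1}^J\frac{h_j}{s+c_j},
\]
where the $h_j$ are real, depend smoothly on $\delta$, and are non-zero for small $\delta$. Both signs occur among them. Otherwise $H_\delta$ would take real values only on the real axis, whereas $H_\delta(\ii\omega+\delta\lambda_\omega)=1$.

Apply Theorem~\ref{thm:scalar} with $A=-\diag(c_j)$, $B=(1,\dots,1)^{\mathsf T}$, $C_\delta=(h_j)$ and $\varphi(u)=e^u-1$. Fix $\delta$ so small that, in addition, $k\rho<\min_jc_j$ for the rate $\rho$ in \eqref{eq:rho}. As all the numbers $n_j$ tend to infinity, the system
\begin{equation}\label{eq:groups}
\dot y_j=-c_jy_j+\prod_{l=1}^J\Big(1+\frac{h_ly_l}{n_l}\Big)^{n_l}-1,\qquad j=1,\dots,J,
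\end{equation}
tends to \eqref{eq:lure} in $C^k$ on bounded sets. Hence there is an integer $m$ such that \eqref{eq:groups} realizes $F$ up to $\eps$, with speed $\delta$, whenever all $n_j\geq m$. We take $m$ so large that $m>h_j/c_j$ for all $j$, and $|h_jy_j|<m$ on the invariant manifold. Put $N=Jm$.

Let $a\to b$ be a reaction as in the statement, and put $\Gamma_i=b_i-a_i$. Assume first that it is the only non-flow reaction. Assign to each consumed or produced reactant $X_i$ a group $j(i)\in\{1,\dots,J\}$, such that $h_{j(i)}$ has the sign of $\Gamma_i$ and every group receives at least $m$ species. Let $n_j\geq m$ be the sum of the $a_i$ over group $j$, and put
\[
x_i^*=\Gamma_i\,n_{j(i)}/h_{j(i)}>0 .
\]
The remaining species satisfy $a_i\Gamma_i=0$. For them put $j(i)=1$ and take $x_i^*$ large. Give $X_i$ the outflow constant $c_{j(i)}$ and the inflow constant $c_{j(i)}x_i^*-\Gamma_i$, which is positive by our choices. Give the non-flow reaction the rate constant $\ell=1/(x^*)^a$. The mass-action system is then
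\[
\dot x_i=-c_{j(i)}(x_i-x_i^*)+\Gamma_i(\ell x^a-1).
\]

The affine subspace $W=\{x_i=x_i^*+\Gamma_iy_{j(i)}\mid y\in\R^J\}$ is invariant, and on it the system is \eqref{eq:groups}. The invariant manifold of \eqref{eq:groups} lies in the positive orthant. The vector $\Gamma$ is parallel to $W$, so the flow induced on the quotient by $W$ is linear, with eigenvalues among the $-c_j$. By Proposition~\ref{prop:NA}(ii), the network realizes $F$ up to $\eps$.

If there are other non-flow reactions, give them small rate constants and use Proposition~\ref{prop:NA}(i). The last assertion follows from Proposition~\ref{prop:consequences}.
\end{proof}

\begin{remark}
The factor $S^1$ cannot be omitted from Theorem~\ref{thm:open}. If $F$ has four hyperbolic zeros and $\eps$ is small, then every system that contains $F$ up to $\eps$ has four steady states. This is impossible with one irreversible non-flow reaction \cite{FH}.
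\end{remark}

\subsection{One bimolecular reaction}
The reaction in Theorem~\ref{thm:open} has high order. We now fix the nonlinear reaction, and allow general reactions of order at most one instead. The next lemma uses cycles of conversions, a classical device in the theory of positive linear systems \cite{BeF}.

\begin{lemma}\label{lem:positive}
The data $A$, $B$, $C_\delta$ of Theorem~\ref{thm:scalar} can be chosen so that $C_\delta$ has negative entries, and $\dot z=Az+Bx$ describes the concentrations of species $Z_{j,l}$ under reactions
\begin{equation}\label{eq:cycles}
X\to X+Z_{j,0},\qquad Z_{j,l}\rightleftharpoons Z_{j,l+1},\qquad Z_{j,l}\to0 .
\end{equation}
Here $j$ runs over a finite set and $l$ over $\ZZ/n_0\ZZ$, for some $n_0$.
\end{lemma}
\begin{proof}
For $\omega>0$ choose $\alpha_\omega$ with $\re\alpha_\omega>1$ and $\arg\alpha_\omega=\frac13\arg g_\omega$, where $\arg g_\omega\in(-\pi,\pi]$. Then $\beta_\omega=2\alpha_\omega^2/g_\omega$ has positive real part. Extend both vectors to $\Omega$ by conjugation. For $K>1$ and $h>0$ put
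\[
E(s)=\frac{s+hK}{s+h}\prod_{\omega\in\Omega}\frac{s-\ii\omega+h\beta_\omega}{(s-\ii\omega+h\alpha_\omega)(s-\ii\omega+2h\alpha_\omega)},
\]
and define $H_\delta$ by \eqref{eq:H}. Let $h\to0$ with $K$ fixed. Then $\hat g_\omega=h(g_\omega+o(1))$, so $E$ is admissible for small $h$. The function $-H_0$ vanishes at infinity. Its residues at $-h$, $\ii\omega-h\alpha_\omega$ and $\ii\omega-2h\alpha_\omega$ are, respectively,
\[
h(K-1+o(1)),\qquad h(\alpha_\omega-\beta_\omega+o(1)),\qquad 2h(\beta_\omega-2\alpha_\omega+o(1)).
\]
Choose $K$ large and then $h$ small. For $\delta$ near $0$ we obtain
\begin{equation}\label{eq:dominant}
-H_\delta(s)=\frac{\varrho_0}{s+h}+\sum_{j\geq1}\Big(\frac{\varrho_j}{s-s_j}+\frac{\bar\varrho_j}{s-\bar s_j}\Big),\qquad \varrho_0>2\sum_{j\geq1}|\varrho_j|,\quad\re s_j<-h .
\end{equation}
The $s_j$ do not depend on $\delta$, and the $\varrho_j$ depend on it smoothly. Split $\varrho_0$, in fixed proportions, as $\sum_j\varrho_{0,j}$ with $\varrho_{0,j}>2|\varrho_j|$.

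Let $\vartheta=e^{2\pi\ii/n_0}$. The open cone spanned by $\vartheta-1$ and $\bar\vartheta-1$ exhausts the open left half-plane as $n_0\to\infty$. So for large $n_0$ we can write
\[
s_j=-h+r_j^+(\vartheta-1)+r_j^-(\bar\vartheta-1),\qquad r_j^\pm>0 .
\]
In \eqref{eq:cycles} use the rate constant $1$ for production, $r_j^+$ and $r_j^-$ for the forward and backward conversions, and $h$ for the outflows. Then $A$ is Hurwitz. The sums $U_j=\sum_lz_{j,l}$ and $V_j=\sum_l\vartheta^lz_{j,l}$ satisfy $\dot U_j=-hU_j+x$ and $\dot V_j=s_jV_j+x$. Define
\[
-C_\delta z=\sum_j\big(\varrho_{0,j}U_j+2\re(\varrho_jV_j)\big)=\sum_{j,l}\big(\varrho_{0,j}+2\re(\varrho_j\vartheta^l)\big)z_{j,l}.
\]
All coefficients on the right are positive, and $C_\delta(s-A)^{-1}B=H_\delta(s)$ by \eqref{eq:dominant}.
\end{proof}

\begin{theorem}\label{thm:bimol}
Let $a$ be a reactant complex of order at least two. Consider the networks that consist of one reaction with reactant complex $a$, and of reactions of order at most one in any number of species.
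\begin{enumerate}[(i)]
\item If $a$ involves only one species, then none of these networks has an attracting periodic orbit.
\item If $a$ involves at least two species, then for every $F$ and $\eps$ one of these networks realizes $F$ up to $\eps$, and has only bounded solutions.
\end{enumerate}
In particular, a network whose only nonlinear reaction is $X+Y\to0$ can have a chaotic attractor together with any number of stable periodic orbits.
\end{theorem}
\begin{proof}
In case (i), the off-diagonal entries of the Jacobian matrix are non-negative on the whole orthant. The system is therefore cooperative, and cooperative systems have no attracting non-constant periodic orbits \cite[Chapter~1]{Smi}.

We now prove (ii). Write $a=pX+qY+a'$, where $p,q\geq1$ and $a'$ is a complex in further species, with concentrations $w$. The nonlinear reaction will be $pX+qY+a'\to a'$. The function
\[
\Psi(x)=x^{-p/q}-1-\tfrac qp(x-1)
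\]
is a decreasing diffeomorphism from $\R_{>0}$ to $\R$, with $\Psi(1)=0$ and $\Psi''>0$. Put $\gamma=-\Psi'(1)$ and $\varphi(u)=\Psi^{-1}(-\gamma u)-1$. Then $\varphi$ satisfies the hypotheses of Theorem~\ref{thm:scalar}.

Take $A$, $B$, $C_\delta$ from Lemma~\ref{lem:positive}. The vector $z^*=-A^{-1}B$ is positive, since each cycle is irreducible and receives an input. Fix $\delta$ such that \eqref{eq:lure}, written in the variable $z-z^*$, realizes $F$ up to $\eps$ on a manifold where $z>0$. Write $C=C_\delta$ and $v=x^py^qw^{a'}$. For $m,\mu>0$ consider
\begin{equation}\label{eq:antithetic}
\begin{aligned}
\mu\dot x&=pm(1-v)+1-x, &\qquad \mu\dot w_i&=1-w_i,\\
\mu\dot y&=qm(1-v)+1-y-\gamma C(z-z^*), & \dot z&=Az+Bx .
\end{aligned}
\end{equation}
For large $m$ the constant $qm+1+\gamma Cz^*$ is positive. Then \eqref{eq:antithetic} is a mass-action system. Its reactions are the nonlinear one, the reactions \eqref{eq:cycles}, the reactions $Z_{j,l}\to Z_{j,l}+Y$, and inflows and outflows for the species of $a$. Along any non-negative solution, $x$ and $w$ are bounded, hence so is $z$, and hence so is $y$.

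Put $u=C(z-z^*)$. The fast variables $(x,y,w)$ are at equilibrium when $w_i=1$, $v=1-(x-1)/(pm)$, and
\[
-\gamma u=x^{-p/q}\Big(1-\frac{x-1}{pm}\Big)^{1/q}-1-\frac qp(x-1).
\]
The right-hand side tends to $\Psi(x)$ as $m\to\infty$. So for bounded $u$ and large $m$ there is a positive equilibrium with $x=1+\varphi_m(u)$, where $\varphi_m\to\varphi$ in $C^k$. The eigenvalues of the fast system at this equilibrium are $-1$ and $-1-mv(p^2/x+q^2/y)$, and the reduced equation is
\[
\dot z=A(z-z^*)+B\varphi_m\big(C(z-z^*)\big).
\]
Choose $m$ large and then $\mu$ small. By Proposition~\ref{prop:NA}(i) and (iii), system \eqref{eq:antithetic} realizes $F$ up to $\eps$. The last assertion follows from Proposition~\ref{prop:consequences}.
\end{proof}

\begin{remark}
For $a=X+Y$, no complex in this network has more than two molecules. The species $X$ drives a stable first-order network, which produces $Y$, which removes $X$. This is the antithetic feedback motif of \cite{BGK}, with outflows for $X$ and $Y$.
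\end{remark}

\section{Networks with several non-flow reactions}\label{sec:several}

We now turn to steady states. Suppose that all outflow constants in \eqref{eq:ode} equal $1$, and that $\Gamma$ has rank $r$. Put $L_i(y)=\kappa_i+\sum_j\Gamma_{ij}y_j$. The affine subspace $\{x=L(y)\}$ is invariant, and on it
\begin{equation}\label{eq:gale}
\dot y_j=\ell_j\prod_{i=1}^nL_i(y)^{a_{ij}}-y_j,\qquad j=1,\dots,r .
\end{equation}
The steady state equations of \eqref{eq:gale} form a Gale dual system, as in \cite{FH}. The Jacobian matrix of \eqref{eq:ode} at a steady state $L(y)$ has the eigenvalues of the Jacobian matrix of \eqref{eq:gale}, together with $n-r$ eigenvalues equal to $-1$.

The exponents $a_{ij}$ are non-negative, so the products in \eqref{eq:gale} are log-concave. This restriction is absent from general Gale systems. We shall take the $r$ products close to each other, which leaves one convex hypersurface and $r-1$ equations with exponents of arbitrary signs. To reach the order $n^r$, the convex hypersurface must also contribute a factor $n$. We obtain it from a convex polygon, each edge of which crosses a whole family of parabolas.

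\subsection{Number of solutions}
On $\R^r_{>0}$ we use the coordinates $\rho_1=\log y_1$ and $\rho_j=\log(y_j/y_1)$ for $j\geq2$.

\begin{proposition}\label{prop:polygon}
Let $r\geq2$, $m\geq1$ and $n=(2r+7)m$. There are affine functions $L_1,\dots,L_n$ on $\R^r$, and linear combinations $f,h_2,\dots,h_r$ of $1,\log L_1,\dots,\log L_n$, such that:
\begin{enumerate}[(i)]
\item the $L_i$ have rational coefficients and are positive at the origin, and their linear parts have rank $r$;
\item the coefficient of each $\log L_i$ in $f$ is non-negative;
\item the system $f=h_2=\dots=h_r=0$ has at least $m^r$ solutions with $y>0$ and $L(y)>0$, at each of which $\partial f/\partial\rho_1<0$ and the Jacobian matrix of $(h_2,\dots,h_r)|_{\{f=0\}}$ with respect to $(\rho_2,\dots,\rho_r)$ is Hurwitz.
\end{enumerate}
\end{proposition}
\begin{proof}
In the $(y_1,y_2)$-plane put $s=y_1$ and $t=16^{m+1}-y_2$. The points $P_i$ with $(s,t)=(2\cdot4^i,16^i)$, for $i=0,\dots,m$, lie on the parabola $s^2=4t$. The line through $P_i$ and $P_{i+1}$ is the zero set of
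\[
L_{i+1}=t-\tfrac52\,4^is+4\cdot16^i,\qquad i=0,\dots,m-1 .
\]
The convex region $\Delta=\{L_1,\dots,L_m>0\}$ contains the point $y=0$. The polygonal path $\Lambda=P_0P_1\cdots P_m$ is part of its boundary. On $\Lambda$ we have $y_1,y_2>0$, and $\rho_2$ is strictly monotone.

Let $H(s,t)$ be the polynomial $\alpha^{10m}+\beta^{10m}$, where $\alpha+\beta=s$ and $\alpha\beta=t$. On $\Lambda$ we can write $s=2\sqrt t\cos\psi$ with $0\leq\psi<\pi/2$, and then $H=2t^{5m}\cos(10m\psi)$. On the edge $P_iP_{i+1}$ we have $\psi=0$ at $P_i$, while $\cos\psi=4/5<\cos(\pi/5)$ at the point $(\frac{16}5\,4^i,\,4\cdot16^i)$. Hence each edge contains $2m+1$ successive points at which $H$ has the signs $+,-,\dots,+$. It follows that $\Lambda$ contains $m^2$ disjoint arcs on which $H$ goes from positive to negative as $\rho_2$ increases.

We have $\log(1-\tau s+\tau^2t)=-\sum_{d\geq1}(\alpha^d+\beta^d)\tau^d/d$. So $H$ is a multiple of the derivative of order $10m$ of this logarithm at $\tau=0$. Approximate the derivative by a forward difference with a small rational step $\sigma$. This gives a linear combination $h_2$ of the logarithms of the $10m$ affine functions
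\[
1-l\sigma s+l^2\sigma^2t,\qquad l=1,\dots,10m .
\]
For small $\sigma$ these functions are positive on the convex hull of $\Lambda$ and the point $y=0$, and $h_2$ has the sign of $H$ at the endpoints of our arcs.

Let $f=K+\sum_{i=1}^m\log L_i$, with $K$ so large that $f(0)>0$. On the segment from $y=0$ to a point of $\Lambda$, the function $f$ is concave and tends to $-\infty$. So it has exactly one zero there, at which $\partial f/\partial\rho_1<0$, and this zero tends to the endpoint as $K\to\infty$. Fix $K$ large. Along the curve $\{f=0\}$, the function $h_2$ is then a smooth function of $\rho_2$ that goes from positive to negative on $m^2$ disjoint intervals.

For $j\geq3$, the functions $1,\log(y_j+1),\dots,\log(y_j+2m)$ are linearly independent. Hence there are $2m+1$ positive values of $y_j$ at which their linear combinations take arbitrary values. Choose a combination $h_j(y_j)$ that goes from positive to negative on $m$ disjoint intervals.

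By Sard's theorem, after adding small constants to $h_2,\dots,h_r$, each of these intervals contains a zero with negative derivative. This gives $m^2\cdot m^{r-2}$ solutions. On $\{f=0\}$, the function $h_2$ depends only on $\rho_2$, and $h_j$ only on $\rho_2$ and $\rho_j$. So the Jacobian matrix in (iii) is triangular with negative diagonal. We have used $m+10m+2m(r-2)=n$ affine functions, and (i) and (ii) are clear.
\end{proof}

\subsection{Stability}

\begin{theorem}\label{thm:count}
Let $n,r\geq2$. Let $S(n,r)$ be the largest number of exponentially stable positive steady states of a fully open network with $n$ species and $r$ non-flow reactions. Then
\[
\Big\lfloor\frac n{2r+7}\Big\rfloor^r\leq S(n,r)\leq\frac{e^2+3}4\,2^{\binom r2}n^r .
\]
\end{theorem}
\begin{proof}
By \cite{BS}, the right-hand side bounds the number of non-degenerate positive solutions of $n$ polynomial equations in $n$ variables with at most $n+r+1$ monomials. This gives the upper bound. For the lower bound we may assume that $n=(2r+7)m$, since extra species can be given flow reactions only.

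Take the functions of Proposition~\ref{prop:polygon}. The solutions in (iii) are non-degenerate, and the conditions in (iii) are open. We may therefore add a small positive multiple of $\sum_i\log L_i$ to $f$, so that every $\log L_i$ has a positive coefficient in $f$. For small $\sigma>0$ the same is true of
\[
f_1=f,\qquad f_j=f+\sigma h_j,\quad j=2,\dots,r .
\]
In the coordinates $\rho$, the system $\dot y_j=y_jf_j(y)$ reads $\dot\rho_1=f$ and $\dot\rho_j=\sigma h_j$ for $j\geq2$. At each of our $m^r$ solutions, one of its eigenvalues is $\partial f/\partial\rho_1+O(\sigma)$. The others are $\sigma(\lambda+o(1))$, where $\lambda$ runs over the eigenvalues of the matrix in (iii). Hence, for small $\sigma$, the matrix
\begin{equation}\label{eq:hurwitz}
\diag(y)\,D(f_1,\dots,f_r)(y)
\end{equation}
is Hurwitz at $m^r$ common zeros of $f_1,\dots,f_r$.

Multiply the $L_i$ by positive integers so that $L_i=\kappa_i+\sum_j\Gamma_{ij}y_j$ with $\Gamma_{ij}\in\ZZ$ and $\kappa_i>0$. Write $f_j=\gamma_j+\sum_i\alpha_{ij}\log L_i$. After a further small perturbation, the $\alpha_{ij}$ are positive rational numbers. Let $N$ be a large common multiple of their denominators, and define $r$ reactions by
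\[
a_{ij}=N\alpha_{ij},\qquad b_{ij}=a_{ij}+\Gamma_{ij}\geq0,\qquad \ell_j=e^{N\gamma_j}.
\]
They are non-flow reactions, and they are distinct because $\Gamma$ has rank $r$. With inflow constants $\kappa_i$ and outflow constants $1$, system \eqref{eq:gale} becomes $\dot y_j=e^{Nf_j(y)}-y_j$.

Its steady states are the solutions of $f_j(y)=N^{-1}\log y_j$. For large $N$ there is one near each of the $m^r$ zeros, by the implicit function theorem. The Jacobian matrix there is $N\diag(y)D(f_1,\dots,f_r)-I$, which is Hurwitz for large $N$ because \eqref{eq:hurwitz} is. The points $x=L(y)$ are therefore $m^r$ distinct, positive, exponentially stable steady states of \eqref{eq:ode}.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{App} L.~Appeltant et al., \emph{Information processing using a single dynamical node as complex system}, Nat. Commun. 2 (2011), 468.

\bibitem{BaF} M.~Banaji and E.~Feliu, \emph{Positive equilibria in mass action networks: geometry and bounds}, arXiv:2409.06877.

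\bibitem{BeF} L.~Benvenuti and L.~Farina, \emph{A tutorial on the positive realization problem}, IEEE Trans. Automat. Control 49 (2004), 651--664.

\bibitem{Bih} F.~Bihan, \emph{Polynomial systems with $\binom{n+k}{n}$ positive solutions}, arXiv:2612.02674.

\bibitem{BRS} F.~Bihan, J.~M. Rojas and F.~Sottile, \emph{On the sharpness of fewnomial bounds and the number of components of fewnomial hypersurfaces}, in Algorithms in Algebraic Geometry, Springer, 2008.

\bibitem{BS} F.~Bihan and F.~Sottile, \emph{New fewnomial upper bounds from Gale dual polynomial systems}, Mosc. Math. J. 7 (2007), 387--407.

\bibitem{BGK} C.~Briat, A.~Gupta and M.~Khammash, \emph{Antithetic integral feedback ensures robust perfect adaptation in noisy biomolecular networks}, Cell Systems 2 (2016).

\bibitem{Carr} J.~Carr, \emph{Applications of Centre Manifold Theory}, Springer, 1981.

\bibitem{CKSTT} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka and T.~Tao, \emph{Transfer of energy to high frequencies in the cubic defocusing nonlinear Schr\"odinger equation}, Invent. Math. 181 (2010), 39--113.

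\bibitem{EK} R.~Erban and H.-W. Kang, \emph{Chemical systems with limit cycles}, arXiv:2211.05755.

\bibitem{FH} E.~Feliu and M.~Helmer, \emph{Multistationarity and bistability for fewnomial chemical reaction networks}, Bull. Math. Biol. 81 (2019); arXiv:1807.02991.

\bibitem{Fen1} N.~Fenichel, \emph{Persistence and smoothness of invariant manifolds for flows}, Indiana Univ. Math. J. 21 (1971), 193--226.

\bibitem{Fen2} N.~Fenichel, \emph{Geometric singular perturbation theory for ordinary differential equations}, J. Differential Equations 31 (1979), 53--98.

\bibitem{HPRO} R.~Herrero, F.~Pi, J.~Rius and G.~Orriols, \emph{About the oscillatory possibilities of the dynamical systems}, arXiv:0911.2157.

\bibitem{HPS} M.~W. Hirsch, C.~C. Pugh and M.~Shub, \emph{Invariant Manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem{Jos} B.~Joshi, \emph{Complete characterization by multistationarity of fully open networks with one non-flow reaction}, Appl. Math. Comput. 219 (2013), 6931--6945.

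\bibitem{JS} B.~Joshi and A.~Shiu, \emph{Atoms of multistationarity in chemical reaction networks}, J. Math. Chem. 51 (2013), 153--178.

\bibitem{Ple} T.~Plesa, \emph{Mapping dynamical systems into chemical reactions}, arXiv:2406.03473.

\bibitem{PS} T.~Plesa and J.~C. Sprott, \emph{Simple chemical systems with chaos}, arXiv:2601.02787.

\bibitem{Pol} P.~Pol\'a\v{c}ik, \emph{Complicated dynamics in scalar semilinear parabolic equations in higher space dimension}, J. Differential Equations 89 (1991), 244--271.

\bibitem{Smi} H.~L. Smith, \emph{Monotone Dynamical Systems}, Amer. Math. Soc., 1995.

\bibitem{Tao1} T.~Tao, \emph{Finite time blowup for an averaged three-dimensional Navier--Stokes equation}, J. Amer. Math. Soc. 29 (2016), 601--674.

\bibitem{Tao2} T.~Tao, \emph{On the universality of potential well dynamics}, Dyn. Partial Differ. Equ. 14 (2017), 219--238.

\bibitem{WW} M.~Wang and J.~Wang, \emph{Positive roots of fewnomial systems: unified lower and upper bounds, and a sharp bivariate five-monomial bound}, arXiv:2612.11382.

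\bibitem{WH} T.~Wilhelm and R.~Heinrich, \emph{Smallest chemical reaction system with Hopf bifurcation}, J. Math. Chem. 17 (1995), 1--14.

\end{thebibliography}
\end{document}
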